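\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\bfx}{{\mathbf x}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfk}{{\mathbf k}}
\newcommand{\bfr}{{\mathbf r}}
\newcommand{\bfu}{{\mathbf u}}
\newcommand{\bfv}{{\mathbf v}}
\newcommand{\bfw}{{\mathbf w}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[D-finite series of small height]{D-finite series of small height: an elementary proof of the Bell-Nguyen-Zannier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

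\begin{abstract}
Bell, Nguyen, and Zannier showed that a multivariate D-finite power series whose coefficients have Weil height $o(\log\Vert\bfn\Vert)$ is rational, that its denominator is a product of distinct binomials $1-\zeta\bfx^{\bfn}$ with $\zeta$ a root of unity, and that it has only finitely many distinct coefficients. We give a short elementary proof of all three assertions. The congruence $Q(x_1^p,\ldots,x_m^p)\equiv Q^p \pmod p$ takes the place of the Manin-Mumford theorem for tori, and one use of the pigeonhole principle takes the place of the induction on the number of variables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\N=\{1,2,\ldots\}$ and $\N_0=\{0,1,\ldots\}$. Fix $m\in\N$ and variables $\bfx=(x_1,\ldots,x_m)$. For $\bfn\in\N_0^m$, put $\bfx^{\bfn}=x_1^{n_1}\cdots x_m^{n_m}$ and $\Vert\bfn\Vert=n_1+\cdots+n_m$. Degree always means total degree. If $K$ is a field of characteristic $0$, a series $f\in K[[\bfx]]$ is \emph{D-finite} when the $K(\bfx)$-span of its partial derivatives of all orders has finite dimension; see Stanley \cite{Sta80} and Lipshitz \cite{Lip89}. The \emph{denominator} of a rational function is taken in lowest terms.

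A D-finite series with arithmetically simple coefficients tends to be rational. Here are two early results of this kind, in which $h$ is the absolute logarithmic Weil height \cite{vdPS96,BC17}:

\begin{theorem}[van der Poorten-Shparlinski 1996]\label{thm:vdPS}
The coefficients of a D-finite series $\sum a_nx^n\in\Q[[x]]$ with $h(a_n)=o(\log\log n)$ are eventually periodic.
\end{theorem}

\begin{theorem}[Bell-Chen 2017]\label{thm:BC}
Over a field of characteristic $0$, a D-finite series in $m$ variables with only finitely many distinct coefficients is rational.
\end{theorem}

Both were improved by Bell, Nguyen, and Zannier. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem~1.3]{BNZ20}:

\begin{theorem}[Bell-Nguyen-Zannier 2020]\label{thm:main}
Suppose that $f=\sum_{\bfn\in\N_0^m}a_{\bfn}\bfx^{\bfn}\in\Qbar[[\bfx]]$ is D-finite and that
\begin{equation}\label{eq:small}
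h(a_{\bfn})=o(\log\Vert\bfn\Vert)\quad\text{as }\Vert\bfn\Vert\to\infty.
\end{equation}
Then:
\begin{itemize}
\item[(a)] $f\in\Qbar(\bfx)$.
\item[(b)] Unless $f$ is a polynomial, its denominator is a constant multiple of
$$\prod_{i=1}^{\ell}(1-\zeta_i\bfx^{\bfn_i})$$
for some $\ell\geq 1$, roots of unity $\zeta_i$, and vectors $\bfn_i\in\N_0^m\setminus\{0\}$, the $\ell$ factors being irreducible and pairwise distinct.
\item[(c)] The set $\{a_{\bfn}:\ \bfn\in\N_0^m\}$ is finite.
\end{itemize}
\end{theorem}

We also recover their refinement \cite[Corollary~1.4]{BNZ20} of Theorem~\ref{thm:BC}, without effective bounds or specialization:

\begin{corollary}\label{cor:field}
Let $K$ be a field of characteristic $0$. A D-finite series $f\in K[[\bfx]]$ with only finitely many distinct coefficients lies in $K(\bfx)$, and its denominator factors over $\bar K$ as in Theorem~\ref{thm:main}(b).
\end{corollary}

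Most of the original proof of Theorem~\ref{thm:main} is spent on parts (b) and (c). For (b), the series is restricted to monomial curves and the Manin-Mumford theorem for tori is applied to the poles. Part (c) is then derived from (b) by an induction on $m$ that involves changes of variables and linear recurrences over a function field. Among later works, \cite{BNZ23} sharpens the univariate case. Bell, Chen, Nguyen, and Zannier \cite{BCNZ24} obtain rationality and the shape of the irreducible factors for heights $o(\Vert\bfn\Vert)$, under a condition on the denominators of the $a_{\bfn}$; they too use Manin-Mumford. Bell and Smertnig \cite{BS23} generalize Theorem~\ref{thm:BC} by means of unit equations. They also describe the coefficients of rational series with binomial denominators, which offers another route from (b) to (c) through the theory of semilinear sets.

Our proof uses only basic properties of heights and textbook algebra. Part (a) rests on the same idea as in \cite{BNZ20}: a large integer cannot be a root of a polynomial of small height. We arrange this step so that a second application of it shows that the denominator is squarefree. Everything else comes from one fact. After a standard reduction to rational coefficients, the denominator $Q$ satisfies
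\begin{equation}\label{eq:key}
Q(x_1,\ldots,x_m)\ \text{ divides }\ Q(x_1^N,\ldots,x_m^N)
\end{equation}
for all $N$ in an arithmetic progression. A linear combination of these divisibilities produces the binomials in (b). For (c), we deduce from \eqref{eq:key} that the sections $\sum_{\bfk}a_{N\bfk+\bfr}\bfx^{\bfk}$ with $N\leq X$ in the progression comprise only $X^{o(1)}$ distinct series. So two of the sections through any given index coincide, and this lets us move a coefficient with a large index to a smaller index.

The proof of \eqref{eq:key} and the passage from it to binomials are adapted from Kari and Szabados \cite[Section~3]{KS20}, who treat integer arrays on $\Z^m$ that take finitely many values and are annihilated by a polynomial. Such dilation lemmas have a longer history in the theory of tilings \cite{Tij95}. Here we must also deal with a numerator, and with coefficients that are not yet known to be bounded. That sections keep a fixed denominator is a familiar device in characteristic $p$ \cite{DL87}, and reduction modulo primes is applied to rational series with coefficients in $\{0,1\}$ in \cite{BC17}. We have not seen the arguments given below for squarefreeness and for (c) elsewhere.

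Section~\ref{sec:height} collects what we need about heights, and Section~\ref{sec:proofs} contains the proofs. The two univariate results \cite[Theorems~1.5 and~1.6]{BNZ20} are separate from Theorem~\ref{thm:main} and are not treated here.

\section{Height}\label{sec:height}

For $\alpha$ in a number field $K$, the height is $h(\alpha)=\sum_v\log\max(1,\vert\alpha\vert_v)$. Here $v$ runs over the places of $K$, normalized as in \cite[Chapter~1]{BG06} so that the product formula holds and the sum does not depend on $K$.

\begin{proposition}\label{prop:height}
Let $\alpha,\beta\in\Qbar$ and $\sigma\in\Gal(\Qbar/\Q)$.
\begin{itemize}
\item[(a)] $h(\alpha\beta)\leq h(\alpha)+h(\beta)$, $h(\alpha+\beta)\leq h(\alpha)+h(\beta)+\log 2$, and $h(\sigma\alpha)=h(\alpha)$.
\item[(b)] A fraction $r/s\in\Q$ in lowest terms has height $\log\max(\vert r\vert,\vert s\vert)$. In particular, at most $3e^{2T}$ rational numbers have height at most $T$.
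\item[(c)] If $\beta$ is a root of $\alpha_dt^d+\cdots+\alpha_0\in\Qbar[t]$, where $\alpha_d\neq0$, then
$$h(\beta)\leq h(\alpha_0)+\cdots+h(\alpha_d)+\log 2.$$
\end{itemize}
\end{proposition}
\begin{proof}
For (a) and (b), see \cite[Section~1.5]{BG06}. For (c), Cauchy's bound for the roots of a polynomial and its ultrametric analogue give
$$\vert\alpha_d\vert_v\max(1,\vert\beta\vert_v)\leq\max(1,\vert2\vert_v)\max_j\vert\alpha_j\vert_v$$
at every place $v$. Multiply over $v$ and apply the product formula to $\alpha_d$.
\end{proof}

\begin{definition}
A series $\sum a_{\bfn}\bfx^{\bfn}\in\Qbar[[\bfx]]$ is called \emph{small} if it satisfies \eqref{eq:small}, or equivalently if $\max_{\Vert\bfn\Vert\leq X}h(a_{\bfn})=o(\log X)$ as $X\to\infty$.
\end{definition}

By Proposition~\ref{prop:height}(a), the small series are closed under addition, under multiplication by polynomials, and under Galois conjugation of the coefficients.

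\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:field}}\label{sec:proofs}

We write $[\bfx^{\bfn}]g$ for the coefficient of $\bfx^{\bfn}$ in a series $g$. Coefficients with an index in $\Z^m\setminus\N_0^m$ are taken to be $0$. Two standard algebraic facts will be needed:

\begin{lemma}\label{lem:algebra}
Let $K$ be a field of characteristic $0$.
\begin{itemize}
\item[(a)] If $P,Q\in K[\bfx]$ are coprime and $P/Q\in K[[\bfx]]$, then $Q(0)\neq0$.
\item[(b)] For $\bfv\in\N_0^m\setminus\{0\}$, the polynomial $1-\bfx^{\bfv}$ is a product of irreducible elements of $\bar K[\bfx]$ of the form $1-\zeta\bfx^{\bfw}$, with $\zeta$ a root of unity and $\bfw\in\N_0^m\setminus\{0\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $(\cO,\mathfrak m)$ be the local ring of $K[\bfx]$ at the origin. Truncating the series $P/Q$ shows that $P\in\bigcap_k(Q\cO+\mathfrak m^k)$, and this ideal equals $Q\cO$ by Krull's intersection theorem. Hence $P/Q\in\cO$, which means that $Q(0)\neq0$.

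(b) Write $\bfv=s\bfw$, where $\bfw$ has coprime entries. Then $1-\bfx^{\bfv}=\prod_{\zeta^s=1}(1-\zeta\bfx^{\bfw})$. As $\bfw$ is part of a basis of $\Z^m$, an automorphism of the Laurent polynomial ring takes $1-\zeta\bfx^{\bfw}$ to $1-\zeta x_1$. So $1-\zeta\bfx^{\bfw}$ is irreducible in that ring. Since no $x_i$ divides it, it is also irreducible in $\bar K[\bfx]$.
\end{proof}

\subsection{Proof of part (a) of Theorem~\ref{thm:main}}
Let $\theta_i=x_i\,\partial/\partial x_i$, the derivation that multiplies the coefficient of $\bfx^{\bfn}$ by $n_i$.

\begin{proposition}\label{prop:leading}
Let $f$ be small and let $A\in\Qbar[\bfx]$. Suppose that for each $i\in\{1,\ldots,m\}$ there is an equation
\begin{equation}\label{eq:ode}
A\,\theta_i^{d_i}f=\sum_{0\leq j<d_i}A_{i,j}\,\theta_i^jf\quad\text{with }A_{i,j}\in\Qbar[\bfx].
\end{equation}
Then $Af$ is a polynomial.
\end{proposition}
\begin{proof}
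Repeated use of the identity $R\,\theta_ig=\theta_i(Rg)-(\theta_iR)g$ turns \eqref{eq:ode} into $\theta_i^{d_i}(Af)=\sum_{j<d_i}\theta_i^j(B_{i,j}f)$ for some polynomials $B_{i,j}$. In terms of coefficients,
$$n_i^{d_i}\,[\bfx^{\bfn}](Af)=\sum_{j<d_i}n_i^j\,[\bfx^{\bfn}](B_{i,j}f)\quad\text{for all $\bfn$ and $i$}.$$
Suppose that $\bfn\neq0$ and $[\bfx^{\bfn}](Af)\neq0$, and choose $i$ with $n_i\geq\Vert\bfn\Vert/m$. The finitely many series $Af$ and $B_{i,j}f$ are small, so Proposition~\ref{prop:height}(c) gives
$$\log\Vert\bfn\Vert-\log m\leq h(n_i)\leq o(\log\Vert\bfn\Vert).$$
This is possible for only finitely many $\bfn$.
\end{proof}

Now let $f$ be as in Theorem~\ref{thm:main}. For each $i$, the series $\theta_i^jf$ with $j\in\N_0$ are linearly dependent over $\Qbar(\bfx)$, so one of them is a $\Qbar(\bfx)$-linear combination of the preceding ones. Multiplying these $m$ relations by a common denominator $A\neq0$ gives \eqref{eq:ode}. Thus $Af$ is a polynomial, and (a) is proved.

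Part (a) reduces the remaining work to series with rational coefficients. Write $f=P/Q$ in lowest terms, with $Q(0)=1$ as Lemma~\ref{lem:algebra}(a) permits. Let $K/\Q$ be a finite Galois extension containing the coefficients of $P$ and $Q$, and hence those of $f$. If $(\omega_j)$ and $(\omega_j^*)$ are dual bases of $K/\Q$ for the trace form, then
\begin{equation}\label{eq:trace}
f=\sum_j\omega_jf_j,\qquad\text{where }f_j=\sum_{\sigma\in\Gal(K/\Q)}\sigma(\omega_j^*f).
\end{equation}
Each $f_j$ is small and, being Galois invariant, lies in $\Q[[\bfx]]\cap\Q(\bfx)$.

\subsection{Proof of part (b) of Theorem~\ref{thm:main}}
For a polynomial $Q=\sum_{\bfu}q_{\bfu}\bfx^{\bfu}$ and $N\in\N$, put $Q^{[N]}=Q(x_1^N,\ldots,x_m^N)$. If $f=\sum a_{\bfn}\bfx^{\bfn}$, then
\begin{equation}\label{eq:coeff}
[\bfx^{\bfn}](Q^{[N]}f)=\sum_{\bfu}q_{\bfu}a_{\bfn-N\bfu}.
\end{equation}
Neither the number of terms nor the weights $q_{\bfu}$ in this sum depend on $N$. This leads to the key step:

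\begin{proposition}\label{prop:dilation}
Let $P,Q\in\Q[\bfx]$ be coprime with $Q(0)=1$, and suppose that $f=P/Q$ is small. Then there is $M\in\N$ such that $Q$ divides $Q^{[N]}$ for every positive integer $N\equiv1\pmod M$. Moreover, $Q$ divides a product of polynomials $1-\bfx^{\bfv}$ with $\bfv\in\N_0^m\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $d\in\N$ bound the degrees of $P$ and $Q$, and let $p$ be a large prime. The coefficients of $P$ and $Q$ are $p$-integral, and so are those of $f$ because $Q(0)=1$. We have
$$Q^{[p]}f\equiv Q^pf=Q^{p-1}P\pmod p,$$
and the right-hand side has degree at most $pd$. Hence every nonzero coefficient of $Q^{[p]}f$ in degree greater than $pd$ has numerator divisible by $p$, and so has height at least $\log p$. On the other hand, by \eqref{eq:coeff} and Proposition~\ref{prop:height}(a), the largest height of a coefficient of $Q^{[p]}f$ in degree at most $pd+d$ is $o(\log p)$. So for all $p$ greater than some $p_0\in\N$ we can write
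$$Q^{[p]}f=R+g,$$
where $R$ is a polynomial of degree at most $pd$ and all terms of $g$ have degree greater than $pd+d$. Multiplying by $Q$ gives
$$Q^{[p]}P-QR=Qg.$$
The left-hand side has degree at most $pd+d$, while all terms on the right have larger degree. Thus both sides vanish, and $Q\mid Q^{[p]}$ by coprimality.

If $Q\mid Q^{[N]}$ and $Q\mid Q^{[N']}$, then $Q\mid Q^{[N]}\mid Q^{[NN']}$. Therefore $Q\mid Q^{[N]}$ whenever all prime factors of $N$ exceed $p_0$, and we may take $M=p_0!$.

For the last assertion, let $S=\{\bfu:\ q_{\bfu}\neq0\}$. Taking $N=1+kM$, we have
$$\sum_{\bfu\in S}q_{\bfu}\bfx^{\bfu}(\bfx^{M\bfu})^k\equiv0\pmod Q\quad\text{for all }k\in\N_0.$$
By linearity, $Q$ divides $\sum_{\bfu\in S}q_{\bfu}\bfx^{\bfu}E(\bfx^{M\bfu})$ for every $E(t)\in\Q[\bfx][t]$. Choose $E(t)=\prod_{\bfu\in S\setminus\{0\}}(t-\bfx^{M\bfu})$. Only the term with $\bfu=0$ survives, so $Q$ divides $E(1)=\prod_{\bfu\in S\setminus\{0\}}(1-\bfx^{M\bfu})$.
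\end{proof}

Now let $f=P/Q$, in lowest terms, be as in Theorem~\ref{thm:main}, and assume that $f$ is not a polynomial. Proposition~\ref{prop:dilation} applies to each $f_j$ in \eqref{eq:trace}, so $Q$ divides a product of polynomials $1-\bfx^{\bfv}$ with $\bfv\neq0$. By Lemma~\ref{lem:algebra}(b), the irreducible factors of $Q$ have the required form.

Let $Q_0$ be the product of these factors, each taken once. Then $Q_0\,\theta_iQ/Q$ is a polynomial for every $i$, and logarithmic differentiation of $f=P/Q$ gives
$$PQ_0\,\theta_if=\Bigl(Q_0\,\theta_iP-P\,\frac{Q_0\,\theta_iQ}{Q}\Bigr)f.$$
This is \eqref{eq:ode} with $A=PQ_0$ and $d_i=1$. By Proposition~\ref{prop:leading}, $PQ_0f=P^2Q_0/Q$ is a polynomial. Hence $Q\mid Q_0$, and (b) is proved.

\subsection{Proof of part (c) of Theorem~\ref{thm:main}}
By \eqref{eq:trace}, we may assume that $f=\sum a_{\bfn}\bfx^{\bfn}=P/Q$ is as in Proposition~\ref{prop:dilation}. Let $M$ be given by that proposition, and let $d\in\N$ bound the degrees of $P$ and $Q$. For a positive integer $N\equiv1\pmod M$ and $\bfr\in\{0,\ldots,N-1\}^m$, consider the section
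$$f_{N,\bfr}=\sum_{\bfk\in\N_0^m}a_{N\bfk+\bfr}\,\bfx^{\bfk}.$$

We first show that there are few distinct sections. By \eqref{eq:coeff},
$$[\bfx^{\bfk}](Qf_{N,\bfr})=\sum_{\bfu}q_{\bfu}a_{N(\bfk-\bfu)+\bfr}=[\bfx^{N\bfk+\bfr}](Q^{[N]}f).$$
Now $Q^{[N]}f=(Q^{[N]}/Q)P$ is a polynomial of degree at most $Nd$, so $Qf_{N,\bfr}$ is a polynomial of degree at most $d$. It follows that $Qf_{N,\bfr}$, and with it $f_{N,\bfr}$, is determined by the tuple $(a_{N\bfk+\bfr})_{\Vert\bfk\Vert\leq d}$. For $N\leq X$, this tuple consists of at most $(d+1)^m$ rational numbers, each of height at most
$$T(X):=\max_{\Vert\bfn\Vert\leq(d+m)X}h(a_{\bfn})=o(\log X).$$
By Proposition~\ref{prop:height}(b), the number of distinct series $f_{N,\bfr}$ with $N\leq X$ is at most $(3e^{2T(X)})^{(d+1)^m}=X^{o(1)}$. Fix $X\in\N$ so large that this number is less than $X/M$.

Let $\bfn\in\N_0^m$ satisfy $\Vert\bfn\Vert>mX^2$, and let $\bfr(N)\in\{0,\ldots,N-1\}^m$ denote its remainder modulo $N$. At least $X/M$ positive integers $N\leq X$ are congruent to $1$ modulo $M$. By the pigeonhole principle, two of them, say $N'<N$, satisfy
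$$f_{N,\bfr(N)}=f_{N',\bfr(N')}.$$
Write $\bfn=N\bfk+\bfr(N)$ and put $\bfn'=N'\bfk+\bfr(N')$. Comparing the coefficients of $\bfx^{\bfk}$ gives $a_{\bfn}=a_{\bfn'}$, while
$$\Vert\bfn'\Vert\leq\frac{N'}{N}\Vert\bfn\Vert+mX\leq\Bigl(1-\frac1X\Bigr)\Vert\bfn\Vert+mX<\Vert\bfn\Vert.$$
By descent, every coefficient of $f$ equals some $a_{\bfn}$ with $\Vert\bfn\Vert\leq mX^2$. This proves (c) and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:field}}
Let $\omega_1,\ldots,\omega_s\in K$ be a basis of the $\Q$-span of the coefficients of $f$, and write $f=\sum_j\omega_jf_j$ with $f_j\in\Q[[\bfx]]$. Each $f_j$ has finitely many distinct coefficients, so it is small. We check that it is also D-finite.

The fixed field of $G=\Aut(\bar K)$ is $\Q$. By Artin's classical argument, the vectors $(\sigma\omega_1,\ldots,\sigma\omega_s)$ with $\sigma\in G$ therefore span $\bar K^s$. Indeed, otherwise choose a nonzero $c\in\bar K^s$ of minimal support such that $\sum_jc_j\,\sigma\omega_j=0$ for all $\sigma\in G$, and scale it to have an entry equal to $1$. For $\tau\in G$, the vector $\tau c-c$ satisfies the same equations and has smaller support, so it is zero. Hence $c\in\Q^s$, contrary to the independence of the $\omega_j$.

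Consequently each $f_j$ is a $\bar K$-linear combination of the series $\sigma(f)=\sum_l(\sigma\omega_l)f_l$, and so it is D-finite over $\bar K(\bfx)$. A nontrivial $\bar K[\bfx]$-linear relation among derivatives of $f_j$ yields a nontrivial $\Q[\bfx]$-linear one when a suitable $\Q$-linear map $\bar K\to\Q$ is applied to its coefficients. Thus $f_j$ is D-finite over $\Q(\bfx)$, and Theorem~\ref{thm:main} applies to it.

The least common multiple $L$ of the denominators of the $f_j$ is then squarefree, and it divides a product of polynomials $1-\bfx^{\bfv}$ with $\bfv\neq0$. Multiplying $f$ by this product gives an element of $K[\bfx]$, so $f\in K(\bfx)$. The denominator of $f$ divides $L$ in $\bar K[\bfx]$, and Lemma~\ref{lem:algebra}(b) gives the stated factorization. \qed

\end{document}
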